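\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OB}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}
\title{The Giroux correspondence for real contact 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact structure on a 3-manifold with an orientation preserving involution is called real if the involution preserves it and reverses its coorientation. We prove the real Giroux correspondence conjectured by \"Ozt\"urk and Salepci: two real open books support equivariantly isotopic real contact structures if and only if they have a common positive real stabilization. We also determine which stabilizations are needed. Those performed in mirror pairs suffice exactly when the two open books meet the real part in the same way, and in general we compute the least possible number of the others.
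\end{abstract}

\maketitle

\section{Introduction and basic definitions}

Let $M$ be a closed, connected, oriented 3-manifold. A {\em real structure} on $M$ is a smooth orientation preserving involution $c\neq\mathrm{id}$. Its fixed point set $C$, the {\em real part}, is a possibly empty link. A positive contact structure is {\em real} if it is the kernel of a form $\alpha$ with $c^*\alpha=-\alpha$. The real part is then Legendrian.

According to E.~Giroux \cite{gi2}, contact structures on $M$ correspond to open books modulo positive stabilization. Detailed proofs of the hard direction are given in \cite{bhh}, \cite{lv1} and \cite{lsv}. The version for manifolds with convex boundary is due to K.~Honda, W.~Kazez and G.~Mati\'c \cite{hkm}.

F.~\"Ozt\"urk and N.~Salepci \cite{os} introduced real open books and their positive real stabilizations. They proved that a real open book determines a real contact structure up to equivariant isotopy, and that all real contact structures arise in this way. They conjectured that stabilizations account for all the ambiguity \cite[Conjectures 1 and 2]{os}. Since then M.~Cengiz and \"Ozt\"urk \cite{co} have proved a general existence theorem for real contact structures, and M.~Torresani \cite{tr} has developed equivariant convex surface theory to classify tight ones on several small manifolds. To our knowledge the conjectures have remained open.

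In this article we prove both conjectures, with no hypothesis on $c$ or on the contact structure, and in the strong form in which no destabilization is used (Theorem~\ref{main}). We deduce them from a finer classification. A real stabilization adds to the page either a mirror pair of handles or one invariant handle. We show that, modulo the first kind alone, a real open book is determined by its contact structure and by the way in which $C$ meets the binding and the real pages (Theorem~\ref{fine}). This also gives the exact number of stabilizations of the second kind that are needed.

The method is to work with fundamental domains of $c$ with convex boundary. In Section~\ref{convex} we associate a stable class of real open books with such a domain, by drilling out a Legendrian graph and attaching its mirror image. The theorem of \cite{hkm}, used without any symmetry, shows that the graph does not matter. In Section~\ref{giroux} we show that the domain does not matter either, once it is fixed near $C$.

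The use of Legendrian graphs to refine a splitting comes from \cite{gi2}, \cite{hkm} and \cite{lv1}. Attaching tubes in mirror pairs is the contact version of a known move on real Heegaard splittings (see \cite{gm}). The nonequivariant contact topology that we quote is listed in Section~\ref{quoted}.

In what follows a function, form or vector field is {\em even} if $c$ preserves it and {\em odd} if $c$ takes it to its negative.

\subsection{Real open books}

\begin{defi}
An open book $(B,\pi)$ on $M$, with $\pi:M\setminus B\to S^1\subset\C$, is {\em real} if $\pi\circ c=\bar\pi$. The closures $S_\pm$ of $\pi^{-1}(\pm1)$ are its {\em real pages}. It {\em supports} a real contact structure if it does so in the usual sense.
\end{defi}

We use the three results of \cite[Propositions 3, 4, 5]{os}: a real open book supports a real contact structure; this structure is unique up to equivariant isotopy; and every real contact structure has a supporting real open book.

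The real part lies in $S_+\cup S_-$ and changes page at each point of $C\cap B$. Let $\TT$ be the tree with vertices $0^+,0^-,1,2,3,\dots$ in which $0^+$ and $0^-$ are joined to $1$, and $n$ is joined to $n+1$ for $n\geq1$.

\begin{defi}
Let $C_1,\dots,C_r$ be the components of $C$. The {\em type} of a real open book is the $r$-tuple $(\tau_j)$ of vertices of $\TT$ with $\tau_j=n$ if $|C_j\cap B|=2n>0$, and $\tau_j=0^\pm$ if $C_j\subset S_\pm\setminus B$.
\end{defi}

\subsection{Positive real stabilization}\label{stab}

The positive stabilization along a properly embedded arc $a$ of a page changes an open book only in a small ball around $a$. There are two ways to make it equivariant \cite[Section 1.2]{os}.

\begin{defi}
A {\em paired stabilization} is the positive stabilization along an arc $a$ of a nonreal page, with $a\cap c(a)=\emptyset$, together with its mirror image along $c(a)$. A {\em single stabilization} is the equivariant positive stabilization along an invariant arc of a real page. A {\em positive real stabilization} is an operation of either kind.
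\end{defi}

In the abstract notation of \cite{os}, both replace $(S,f,c)$ by $(S',\tilde f\sigma,\tilde c\sigma)$. In the first case $S'$ has two new handles, exchanged by $\tilde c$, and $\sigma$ is a product of two Dehn twists, one through each handle. In the second there is one invariant handle and one twist.

We shall need the local model of a single stabilization. On $S^3\subset\C^2$ consider the real structures $c_1=(\bar z_1,\bar z_2)$ and $c_2=(\bar z_1,-\bar z_2)$, and the functions
$$\Phi_0=\frac{\sqrt2z_1-1}{\sqrt2-z_1},\qquad \Phi_1=z_1^2-z_2^2 .$$
The first is the pullback of $z_1$ by an automorphism of the ball commuting with $c_1$ and $c_2$. So $\arg\Phi_0$ is the disk open book and $\arg\Phi_1$ is the positive Hopf open book. Both are real for $c_1$ and $c_2$, and both support the standard contact structure. Put
$$\Lambda_0=\{(\cos s,\sin s)\},\qquad b=\{(\cos s,\sin s):|s|\leq\pi/4\},$$
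$$a_0=\{(\cos s,i\sin s):\pi/4\leq s\leq7\pi/4\}.$$
The arc $b$ is properly embedded in the page $S_+$ of both books. Isotope the books equivariantly so that they agree on an invariant ball around $b$, and let $E$ be the complementary ball. For the disk book, $E$ is a neighborhood of the arc $a_0\subset S_-$, which is reflected by $c_1$ and fixed pointwise by $c_2$.

To stabilize along an invariant arc $a\subset S_-$ in $M$, identify a neighborhood of $a$ equivariantly with $E$ and replace the disk book there by the Hopf book (cf.\ \cite[Remark 1]{os}). For an arc in $S_+$, apply this to $-\pi$.

\begin{lemma}\label{types}
A paired stabilization preserves the type. A single stabilization moves one coordinate of the type along one edge of $\TT$. Starting from any real open book, every such move is realized by a single stabilization.
\end{lemma}

\pf A paired stabilization takes place away from $C$. For $c_1$, the real arc of $E$ misses the binding of the disk book and meets that of the Hopf book twice. For $c_2$, it meets the binding of the disk book twice and lies inside the page $S_+$ of the Hopf book. Hence a reflected arc crossing $C_j$ produces the move $0^\pm\to1$ or $n\to n+1$. An arc of $C_j\cap S_\mp$ produces $n+1\to n$ or $1\to0^\pm$.

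Arcs of the latter kind exist in both real pages when $C_j$ meets $B$. To find one of the former kind, take a real page $S$ meeting $C_j$ and lift a proper arc of $S/c$ that joins the image of $C_j\setminus B$ to the image of $B\setminus C$. \epf

Call two real open books {\em pair equivalent} if they are related by equivariant isotopies, paired stabilizations and their inverses. The next lemma is a real counterpart of \cite{lv2}.

\begin{lemma}\label{diamond}
Pair equivalent real open books become equivariantly isotopic after finitely many paired stabilizations of each.
\end{lemma}

\pf Consider two paired stabilizations of one book, along $a$ and $a'$. Slide $a'$ to a nearby page and perturb its ends so that $a,c(a),a',c(a')$ are disjoint. The two operations now take place in disjoint balls, and performing both gives a paired stabilization of each result. Thus a destabilization followed by a stabilization can be traded for a stabilization followed by a destabilization. Repeat until all stabilizations come first. \epf

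\subsection{Real Heegaard decompositions and halves}

\begin{defi}
A {\em half} of $M$ is a compact 3-dimensional submanifold $W$ with $c(W)=\overline{M\setminus W}$. Its boundary $\Sigma$ is invariant and contains $C$, and $c$ reverses the orientation of $\Sigma$. The half is {\em sutured} if $\Sigma$ is divided by a multicurve $\Gamma$ into invariant regions $R_+$ and $R_-$.
\end{defi}

A real open book has the sutured half $H=\overline{\{\mathrm{Im}\,\pi\leq0\}}$, with $\Gamma=B$ and $\overline{R}_\pm=S_\pm$. It is a product sutured manifold.

Conversely, let $H$ be a sutured half which is a product. Choose an odd defining function $g$ for $H=\{g\leq0\}$, and an even function $f$ whose restriction to $\Sigma$ vanishes transversally along $\Gamma$ and is positive exactly on $R_+$. Put $\pi=\arg(f+ig)$ near $\Sigma$, extend it over $H$ by a product structure, and reflect. We obtain a real open book $\OB(H)$. The choices of $(f,g)$ form a convex set and the product structure is unique up to isotopy \cite[Lemma 3.5]{wa}. So $\OB(H)$ is well defined up to equivariant isotopy. In particular the cutting and pasting of Section~\ref{stab} may be done with sutured halves.

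\section{Real convex surfaces and real open books}\label{convex}

\subsection{Nonequivariant results}\label{quoted}

We use the standard language of convex surfaces and contact handles \cite{gi1}, \cite{h1}, \cite{oz}, \cite[Section 2]{lv1}. Corners are always rounded.

A circle on a surface is {\em ruled} if it is $\{y=0\}$ in an annulus on which the contact form restricts to a positive multiple of $\sin(nx)\,dy$, with $n\geq1$. This is the standard collar of a Legendrian circle of twisting $-n$.

A {\em contact handlebody} is a tight compact manifold with convex boundary, possibly disconnected, which is a product as a sutured manifold. This class is closed under attaching contact 0- and 1-handles. Attaching a contact 1-handle along a Legendrian arc with ends on the dividing set changes a convex surface by a {\em tubing}. The surface and its transverse contact vector field change only near the arc.

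Let $U$ be a contact handlebody. A proper Legendrian arc $\ell\subset U$ with ends on the dividing set is {\em stabilizing} if, after Legendrian realization, there is a Legendrian arc $d\subset\partial U$ with the same ends, and no other point on the dividing set, such that $\ell\cup d$ bounds a disk with $tb=-1$. These are the Legendrian realizations of the proper arcs in the middle page of $U$. If $U$ is one handlebody of an open book, transferring a standard neighborhood $N(\ell)$ to the other handlebody is the positive stabilization along $\ell$ (\cite[Section 3]{hkm}, \cite[Section 3]{lv1}).

Finally let $W$ be compact with convex boundary and no closed component. A {\em skeleton} of $W$ is a properly embedded Legendrian graph $K$ whose univalent vertices, its {\em feet}, lie on the dividing set, and such that $\overline{W\setminus N(K)}$ is a contact handlebody.

\begin{itemize}
\item[(F1)] (Torisu \cite{to}.) If an open book supports $\xi$, then two opposite pages form a convex surface, divided by the binding, which bounds two contact handlebodies. On a product sutured manifold, two contact handlebody structures that agree near the boundary are isotopic relative to it.

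\item[(F2)] (\cite{gi1}, \cite[Proposition 3.1]{h1}.) A compact oriented surface with empty or ruled boundary becomes convex after a $C^\infty$-small perturbation fixing a collar of the boundary.

\item[(F3)] (Colin's isotopy discretization \cite[Section 3.2.3]{h2}; see also \cite[Theorem 2.9]{ffps}.) If two convex surfaces with empty or ruled boundary are smoothly isotopic relative to a collar, then they are related, relative to a collar, by convex isotopies and bypass attachments from either side. A bypass is a contact 1-handle followed by a contact 2-handle \cite{oz}. So the surfaces are related by convex isotopies, tubings and inverse tubings, all away from the boundary.

\item[(F4)] (Relative Giroux correspondence \cite[Theorems 1.1 and 1.2]{hkm}; cf.\ \cite[Section 1.2]{bhh}.) Skeleta exist. Two disjoint skeleta of $W$ are contained in a third, which is reached from each of them by a finite sequence of skeleta $K_i$ with $N(K_{i+1})=N(K_i)\cup N(\ell_i)$, where $\ell_i$ is a stabilizing arc of $\overline{W\setminus N(K_i)}$.
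\end{itemize}

\subsection{Convex halves}

Let $\xi=\ker\alpha$ with $\alpha$ odd. A half $W$ is {\em convex} if $\Sigma=\partial W$ is convex. Put $\beta=\alpha|_\Sigma$. A contact vector field $v$ points out of $W$ if and only if $u=\alpha(v)|_\Sigma$ satisfies
$$\Omega(\beta,u):=u\,d\beta+\beta\wedge du>0 .$$
This condition is convex in $u$ and in $\beta$ separately. If it holds for $u$, it holds for $u\circ c$. So we may average, as usual in the equivariant theory (cf.\ \cite{tr}), and take $u$ even and $v$ odd and globally defined. The flow of $v$ then embeds $\Sigma\times\R$ in $M$, with
$$\xi=\ker(\beta+u\,dt),\qquad c(p,t)=(c(p),-t).$$
We call $(\beta,u)$, up to a common positive factor, the {\em data} of $W$. The regions $R_\pm=\{\pm u>0\}$ make $W$ a sutured half. A {\em convex isotopy} of halves is an isotopy through convex halves.

The next lemma is the real form of Giroux flexibility and Legendrian realization, with control of the supports.

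\begin{lemma}\label{flex}
Let $W$ be a convex half with data $(\beta,u)$. Each of the following is achieved by a convex isotopy through surfaces transverse to $v$.
\begin{itemize}
\item[(a)] Replacing $\beta$ by any odd form $\beta'$ with $\Omega(\beta',u)>0$. The isotopy takes place in $\mathrm{supp}(\beta'-\beta)\times\R$.
\item[(b)] Normalizing the data near a Legendrian circle $\Lambda=\{y=0\}\subset\Sigma$ which is fixed, reflected, or disjoint from its image. If $|\Lambda\cap\Gamma|=2n>0$, the data become $(\sin(nx)\,dy,\cos(nx))$. If $\Lambda\subset C\cap R_\pm$, they become $\pm(-y\,dx,1)$. The isotopy preserves $\Lambda$ and takes place arbitrarily near $\Lambda\cup c(\Lambda)$ in $M$.
\item[(c)] Making $L\cup c(L)$ ruled, after a $C^0$-small isotopy of $L$ in $\Sigma$. Here $L$ is a multicurve disjoint from $c(L)$, all of whose components cross $\Gamma$. Only a small neighborhood of $L\cup c(L)$ in $\Sigma$ moves.
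\end{itemize}
If in (c) $L$ lies in the interior of an invariant subsurface $A$ with Legendrian boundary, then for suitable $v$ the isotopy takes place arbitrarily near $A$.
\end{lemma}

\pf (a) Apply Gray's argument to $\alpha_s=\beta_s+u\,dt$, where $\beta_s=(1-s)\beta+s\beta'$. Its vector field $Y_s$ is given by
$$\iota_{Y_s}\big(\Omega(\beta_s,u)\wedge dt\big)=\alpha_s\wedge(\beta'-\beta).$$
It is even and independent of $t$, hence complete. If $\psi_s$ is its flow, the surfaces $\psi_s^{-1}(\Sigma\times0)$ form the required isotopy. Note that
\begin{equation}\label{height}
dt(Y_s)=\beta\wedge\beta'/\Omega(\beta_s,u).
\end{equation}

(b) Choose coordinates compatible with $c$ and $\Gamma$, and rescale so that $u$ is the model function near $\Lambda$. The model form $\beta_*$ is odd and $\Omega(\beta_*,u)>0$; if $\Lambda$ is disjoint from its image we copy everything to $c(\Lambda)$. Put $\beta'=\beta+\chi(y)(\beta_*-\beta)$, with $\chi$ a symmetric cutoff equal to $1$ near $0$. Both $\beta$ and $\beta_*$ vanish on $T\Lambda$, so
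$$\Omega(\beta',u)=(1-\chi)\Omega(\beta,u)+\chi\Omega(\beta_*,u)+O(y\chi'(y)),\qquad \beta\wedge\beta'=O(y\chi(y)).$$
There are cutoffs with both the support and $\sup|y\chi'|$ arbitrarily small. For these (a) applies, and by (\ref{height}) the isotopy stays close to $\Lambda$. As $\beta'-\beta$ vanishes on $T\Lambda$, the field $Y_s$ is tangent to $\Lambda$.

(c) Make $L$ follow a characteristic leaf near each of its crossings with $\Gamma$. Then $\lambda=\beta/u$ restricts to a smooth form on $L$. The area form $d\lambda=\Omega/u^2$ has infinite mass near each point of $\Gamma$. So by pushing $L$ sideways close to $\Gamma$ we can make the integral of $\lambda$ over each component zero. Write $\lambda|_L=-dh$ and extend $h$ to an odd function supported near $L\cup c(L)$. The graphs $t=sh$, $s\in[0,1]$, form a convex isotopy, at the end of which $L\cup c(L)$ is Legendrian. Now apply (b).

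For the last assertion replace $v$ by the contact vector field with Hamiltonian $\chi(t)u$. It is the sum of $\chi(t)\partial_t$ and a field tangent to the characteristic foliations of the slices $\Sigma\times t$. Its orbits through $A$ therefore stay in $A\times\mathrm{supp}\,\chi$. \epf

\begin{lemma}\label{glue}
If a surface is cut along ruled circles into convex pieces, then it is convex. Its function $u$ may be taken to agree with those of the pieces outside thin collars of the circles.
\end{lemma}

\pf On a collar $\beta\wedge dy=0$, so $\Omega(\beta,\chi(y)u)=\chi(y)\Omega(\beta,u)$. Extend the functions slightly beyond their pieces and use a partition of unity in $y$. \epf

Each model $\beta+u\,dt$ of Lemma~\ref{flex}(b) is, up to sign, the standard form $dz-p\,dx$ on the 1-jet space of the $x$-axis, in coordinates $(p,z)$ linear in $(y,t)$. For the first model take $z=t\cos(nx)+y\sin(nx)$.

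\begin{lemma}\label{match}
Let $V=\{|y|<\epsilon,\ t\in\R\}$ be one of these models, with $x$ in a circle or an open interval, or let $V$ be a disjoint union of such models. Let $e_0,e_1:V\to M$ be equivariant contact embeddings preserving coorientations. Suppose that their restrictions to the axis $y=t=0$ are isotopic through equivariant Legendrian embeddings. Then on any compact subset of $V$, an equivariant contact isotopy of $M$ carries $e_0$ to $e_1$.
\end{lemma}

\pf On compact sets, equivariant isotopies of Legendrian or contact embeddings extend to $M$: extend the Hamiltonian and take its odd part. So we may assume that $e_0=e_1$ on the axis. The dilations $\delta_s(x,p,z)=(x,sp,sz)$, $0<s\leq1$, are equivariant contact embeddings of $V$ in itself. Hence it suffices to treat the germ $\psi=e_0^{-1}e_1$ along the axis. As $s\to0$, the germs $\delta_s^{-1}\psi\delta_s$ converge smoothly to a fiberwise linear contactomorphism. This has the form $(x,\mu p+\mu'z,\mu z)$ with $\mu(x)>0$. Finally deform $\mu$ linearly to $1$. All these steps are equivariant. \epf

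\subsection{The real open books of a convex half}

\begin{lemma}\label{support}
If a convex half $H$ of $(M,\xi)$ is a contact handlebody, then $\OB(H)$ supports $\xi$ up to equivariant isotopy.
\end{lemma}

\pf Let $\xi'$ be a real contact structure supported by $\OB(H)$. By (F1), $H$ is a contact handlebody for $\xi'$ too, with the same regions $R_\pm$. Use Lemma~\ref{flex}(a) to isotope $\xi'$ equivariantly until the data are the same. By uniqueness of equivariant collars we may then assume that $\xi'=\xi$ near $\partial H$. Now (F1) gives an isotopy on $H$ relative to the boundary, which we copy to $c(H)$. \epf

Let $W$ be a convex half and $K\subset W$ a Legendrian graph with feet on $\Gamma$. Call $K$ {\em free} if $K\cap c(K)=\emptyset$. This is an open and dense condition on the feet. For a free graph and a thin neighborhood $N(K)$ put
$$W^K=\overline{W\setminus N(K)}\ \cup\ c(N(K)).$$
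The two modifications have disjoint supports and are mirror images, so $W^K$ is again a convex half. When $K$ is an arc we call $W^K$ a {\em tubing} of $W$. When $K$ is a skeleton, $W^K$ is a contact handlebody, since it arises from one by attaching contact 0- and 1-handles.

\begin{prop}\label{class}
The pair equivalence class $[W]$ of $\OB(W^K)$ is independent of the free skeleton $K$. It is unchanged by convex isotopies and tubings of $W$.
\end{prop}

\pf Let $K,K'$ be free skeleta. A small Legendrian isotopy of $K$ changes $W^K$ by an equivariant isotopy, so we may assume them disjoint. Let $K''$ be the common extension given by (F4). Perturb $K''$, together with all the intermediate graphs, to make it free, and take all neighborhoods thin.

Consider a step from $K_i$ to $K_{i+1}$. The half $W^{K_i}$ is obtained from $U=\overline{W\setminus N(K_i)}$ by attaching handles at the mirror images of the feet of $K_i$. These are points of the dividing set of $U$, and they differ from the ends of $\ell_i$ because $K''$ is free. Thus the page of $U$ is a subsurface of the page of $W^{K_i}$, and $\ell_i$ is a free stabilizing arc of $W^{K_i}$. Moreover
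$$W^{K_{i+1}}=(W^{K_i})^{\ell_i}.$$
So $\OB(W^{K_{i+1}})$ is the paired stabilization of $\OB(W^{K_i})$ along $\ell_i$. This proves independence of $K$.

A free skeleton can follow any sufficiently small deformation of $(W,v)$, and $W^K$ then changes by an equivariant isotopy. Hence $[W]$ is locally constant. This gives independence of $v$ and invariance under convex isotopy.

Now let $\gamma\subset W$ be a free arc and $K$ a skeleton of $V=\overline{W\setminus N(\gamma)}$. The feet of $K$ can be slid at will along the dividing set $\Gamma_V$. Indeed, push $K$ inward by the transverse contact flow for a long time and prolong its feet by flow lines. Near $\Gamma_V\times\R$ the structure is $\ker(dz+u\,dt)$ in coordinates $(z,u,t)$. So the flow lines can be deformed into Legendrian curves $z=z(t)$, $u=-z'(t)$ with slowly varying $z$.

Each component of $\Gamma_V$ contains an arc of $\Gamma$ away from $N(\gamma)\cup c(N(\gamma))$. Slide the feet into these arcs, in general position. Then $K\cup\gamma$ is a free skeleton of $W$, the graph $K$ is a free skeleton of $W^\gamma$, and $W^{K\cup\gamma}=(W^\gamma)^K$. Hence $[W]=[W^\gamma]$. \epf

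\subsection{Stabilization and the contact structure}

The following is indicated in \cite[Remark 1]{os}. We need it up to isotopy, so we give a proof.

\begin{prop}\label{easy}
A positive real stabilization does not change the equivariant isotopy class of the supported real contact structure.
\end{prop}

\pf Let $H$ be the half of the open book. A paired stabilization has the half $H^\ell$ for a free stabilizing arc $\ell$. This is a contact handlebody, so Lemma~\ref{support} applies.

Consider a single stabilization, say along $a\subset S_-$. We construct a real contact structure $\zeta$ for which both the old half and the new half are contact handlebodies. Lemma~\ref{support} will then finish the proof.

Let $H_0,H_1\subset S^3$ be the halves of the disk and Hopf books, with $c_1$ or $c_2$ according as $a$ is reflected or fixed. Apply Lemma~\ref{flex}(b) to the Legendrian circle $\Lambda_0$ on both, and rescale $x$. With $A=[-2,2]\times[-\epsilon,\epsilon]$, we get equivariant contact embeddings $e_0,e_1$ of a neighborhood of
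$$(A\times\R,\ \sin x\,dy+\cos x\,dt)$$
in $S^3$. They satisfy $e_i^{-1}(H_i)=\{t\leq0\}$, and the arc $b$ corresponds to the segment $|x|\leq\pi/2$ of the axis. The disk $\Delta=\overline{\partial H_0\setminus e_0(A\times0)}$ is a neighborhood of $a_0$.

The page of the given book is obtained from a rectangle around $a$ by attaching 1-handles to the two sides parallel to $a$. Attach the corresponding contact 1-handles abstractly to $H_0$, at points of the dividing set inside $e_0(A\times0)$. The result $\hat H$ is diffeomorphic to $H$ as a sutured manifold, by a map taking $\Delta$ equivariantly onto a neighborhood of $a$ in $\partial H$. In this way $c$ acts on $\partial\hat H$.

Let $(\beta,u)$ be the data of $\partial\hat H$, rescaled away from $\Delta$ so that $u$ is even. The odd form $\beta'=\frac12(\beta-c^*\beta)$ equals $\beta$ near $\Delta$ and satisfies $\Omega(\beta',u)>0$. The proof of Lemma~\ref{flex}(a), without symmetry, moves the boundary in $\partial\hat H\times\R$ until its data are $(\beta',u)$. This move is bounded in $t$ and avoids $\Delta\times\R$. For large $T$ it therefore does not affect $H_0\cap E$, where
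$$E=\overline{S^3\setminus e_0(A\times[-T,T])}.$$
The data being symmetric, we can glue $\hat H$ to its mirror image. We obtain a real contact structure $\zeta$ on $M$ for which $H$ is a contact handlebody, and which contains $E$ as an invariant neighborhood of $a$.

By Lemma~\ref{match} we can move $H_1$ so that $e_1=e_0$ near $A\times[-T,T]$. According to Section~\ref{stab}, the half of the stabilized book is
$$H'=(H\setminus E)\cup(H_1\cap E).$$
It is convex for $\zeta$, with the correct dividing set, because the transverse contact vector fields agree along the seam. As a contact manifold, $H'$ is $H_1$ with the same 1-handles attached and the same move of the boundary. So it is a contact handlebody. \epf

\section{Real Giroux correspondence}\label{giroux}

We can now prove the two main results.

\begin{theorem}[Real Giroux Correspondence]\label{main}
Two real open books on $(M,c)$ support equivariantly isotopic real contact structures if and only if they become equivariantly isotopic after finitely many positive real stabilizations of each. Hence the support relation is a bijection between real open books modulo positive real stabilization and equivariant isotopy, and real contact structures modulo equivariant isotopy.

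If two such books have types $\tau$ and $\tau'$, the least number of single stabilizations and destabilizations in a sequence relating them is $\sum_j\mathrm{dist}_\TT(\tau_j,\tau'_j)$.
\end{theorem}

\begin{theorem}\label{fine}
Two real open books on $(M,c)$ become equivariantly isotopic after paired stabilizations if and only if they have the same type and support equivariantly isotopic real contact structures. Every combination of a type and a real contact structure occurs.
\end{theorem}

The main task is to show that $[W_0]=[W_1]$ for the halves of two books of the same type supporting the same $\xi$. We first make the halves agree near $C$ (Lemma~\ref{base}). Then we show that away from $C$ the class is insensitive to all changes of the half (Proposition~\ref{unique}).

Suppose that $Z\subset\Sigma=\partial W$ is a compact invariant subsurface containing $C$ in its interior. We write
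$$\Sigma^\circ=\overline{\Sigma\setminus Z},\qquad Q=\Sigma^\circ/c .$$
The map $\Sigma^\circ\to Q$ is the orientation covering. By $|\partial Q|$ we mean the number of boundary circles.

\begin{lemma}\label{base}
Let $W_0,W_1$ be the halves of two real open books of the same type supporting $\xi$. After convex isotopies and tubings, they agree near a subsurface $Z$ as above such that $Z$ has ruled boundary and no closed component, and $\chi(Q)+|\partial Q|$ is even for $W_0$.
\end{lemma}

\pf If $C=\emptyset$, take $Z=\emptyset$. Since $c$ reverses the orientation of $B$ and has no fixed point, it permutes the components of $B$ in pairs. Therefore $\chi(Q)=\chi(S_+)\equiv|B|\equiv0$ modulo 2.

Let $C\neq\emptyset$. As the types agree, Lemma~\ref{flex}(b) gives both halves the same model near each $C_j$, with $x$ orienting $C_j$ in the same way. By Lemma~\ref{match} we may assume that the two models coincide near $C$. We look for a common invariant annulus $A_j\supset C_j$ with ruled boundary. If $C_j$ meets the binding, $A_j=\{|y|\leq\epsilon\}$ will do.

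Otherwise we first bring the dividing sets into the common region. Replacing $\alpha$ by $-\alpha$ if necessary, assume that $\tau_j=0^+$ and that $\beta_0=\beta_1=-y\,dx$ on a common annulus $|y|\leq\epsilon$. There
$$\Omega(\beta_i,u)=(u-yu_y)\,dx\wedge dy,$$
so for $y>0$ the condition on $u$ is that $u/y$ have negative $y$-derivative.

A forward orbit of the characteristic flow that never enters $R_-$ stays in a fixed compact subset of $R_+$. The Liouville flow of $\beta_i/u_i$ expands area, so such orbits fill a null set. Hence there is a point $(x_0,\epsilon)$ whose forward orbit enters $R_-$ on both surfaces. Pull back $(\beta_i,u_i)$ by the equivariant characteristic flow for a long time, and rescale to recover $\beta_i$. We now have $u_i(x_0,\epsilon)<0$ for $i=0,1$.

Choose a function $m(x)>\max_iu_i(x,\epsilon)/\epsilon$ with $m(x_0)<0$. Define $u_*=k-\rho(x)y^2$ by requiring $u_*/y=m$ at $y=\epsilon/2$. For a large constant $k$ we have $\rho>0$, and so $\Omega(\beta_i,u_*)>0$. Interpolate monotonically from $u_*/y$ to $u_i/y$ on $\epsilon/2\leq y\leq\epsilon$, and reflect. Thus we may assume that $u_0=u_1=u_*$ and $v_0=v_1$ near the annulus $|y|\leq\epsilon/2$.

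Take the circle $y=\delta$ and replace its segment $|x-x_0|\leq\delta'$ by the other three sides of the rectangle $[x_0-\delta',x_0+\delta']\times[\delta,\epsilon/2]$. After rounding, this is a curve $L$ crossing $\Gamma$ twice. The form $\lambda=-y\,dx/u_*$ vanishes on the vertical sides. Its integral is negative of order $\delta$ on $y=\delta$, and positive of order $\delta'$ on the top side. So $\int_L\lambda=0$ for some $\delta'=O(\delta)$, and the function $h$ in the proof of Lemma~\ref{flex}(c) is $O(\delta)$. For small $\delta$, the isotopy making $L\cup c(L)$ ruled stays where the halves and their vector fields agree. It is then a convex isotopy of both. Let $A_j$ be the annulus between $L$ and $c(L)$.

If the parity condition holds for $Z=\bigcup A_j$, we are done. If not, tube both halves along one free Legendrian arc close to $A_1$, with ends on different sides of $C_1$. This changes $\chi(Q)$ by an even number and turns $A_1$ into a surface $A$ with $A\setminus C_1$ connected. Hence the interior of $A/c$ contains a M\"obius band. In $Z$, replace $A_1$ by the preimage of this band together with a disjoint invariant annulus around $C_1$. Removing the band from $Q$ corrects the parity.

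Finally isotope the new boundary curves in $A\setminus C_1$ so that each crosses $\Gamma$, and make them ruled by Lemma~\ref{flex}(c), close to $A$. By Lemma~\ref{glue} this is a convex isotopy of both halves. \epf

Fix this $Z$, and let $\WW$ be the set of all smooth halves that agree with $W_0$ near $Z$. From now on isotopies are equivariant and compactly supported in $M\setminus Z$, where $c$ acts freely. Let $G$ be the group of their time-one maps.

\begin{prop}\label{unique}
All convex halves in $\WW$ have the same class.
\end{prop}

The proof rests on Lemmas~\ref{relative} and~\ref{isotopy}, which show that the class is invariant under smooth isotopy.

A {\em cut system} for $W\in\WW$ is an invariant multicurve $L$ in the interior of $\Sigma^\circ$ which cuts $\Sigma^\circ$ into embedded compact pieces $P$ with $P\cap c(P)=\emptyset$. Its components come in mirror pairs.

A cut system exists if $Q$ is connected and $\chi(Q)+|\partial Q|$ is even. If $Q$ is orientable, take $L=\emptyset$. Otherwise $Q$ has an even number of crosscaps, so it contains a two-sided circle with orientable complement. Take the preimage of two parallel copies of that circle.

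Suppose that the cut system $L$ is ruled. Apply (F2) to one piece from each mirror pair, copy the perturbation to the other, and use Lemma~\ref{glue}. This shows that $W$ can be approximated by convex halves agreeing with it near $Z\cup L$.

\begin{lemma}\label{relative}
If $L$ is a ruled cut system for $W$, then all convex halves isotopic to $W$ relative to a neighborhood of $Z\cup L$ have the same class. We denote it by $[W,L]$.
\end{lemma}

\pf Let $W'$ be any half in this isotopy class, and fix an equivariant tubular neighborhood $\partial W'\times(-1,1)$. The graphs of odd functions vanishing near $Z\cup L$ form an open neighborhood of $W'$ in the isotopy class. The isotopy class is connected and its convex members are dense. So it suffices to compare two convex graphs.

We pass from one to the other by changing the function on one pair of pieces $P\cup c(P)$ at a time. The intermediate graphs are convex by Lemma~\ref{glue}. For such a pair apply (F3) inside $P\times(-1,1)$. This region is disjoint from its mirror image, so every step can be copied there. By Lemma~\ref{glue} again, the steps become convex isotopies, tubings and inverse tubings of convex halves. These preserve the class by Proposition~\ref{class}. \epf

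It remains to let $L$ move. For this we use a second cut system, which stays fixed while the first is moving.

\begin{lemma}\label{isotopy}
If $W\in\WW$ has a cut system, then it is isotopic to a convex half, and all convex halves isotopic to $W$ have the same class.
\end{lemma}

\pf Any cut system can be made ruled by an isotopy supported arbitrarily near it. Indeed, approximate one circle from each mirror pair by a Legendrian knot. Stabilize the knot until its twisting relative to the surface is negative, put the surface in standard form along it, and reflect. The first assertion follows.

Let $L$ be a cut system and $L'$ a disjoint invariant parallel copy. Then $L'$ and $L\cup L'$ are cut systems too. Let $G_L,G_{L'}\subset G$ be the subgroups given by isotopies supported away from $L$ and from $L'$ respectively. By the fragmentation lemma, applied in the manifold $(M\setminus Z)/c$, these two subgroups generate $G$.

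Given $\phi\in G$, choose $\psi\in G_{L'}$ such that $\phi\psi L$ is ruled on $\phi\psi\Sigma$. Likewise choose $\psi'\in G_L$ such that $\phi\psi'L'$ is ruled on $\phi\psi'\Sigma$. If the supports of $\psi$ and $\psi'$ are disjoint, then
$$[\phi\psi W,\phi\psi L]=[\phi\psi\psi'W,\phi\psi L]=[\phi\psi\psi'W,\phi\psi'L']=[\phi\psi'W,\phi\psi'L'].$$
The outer equalities are Lemma~\ref{relative}. The middle one holds because $\phi\psi\psi'W$ can be made convex relative to both ruled systems at once.

For any two choices of $\psi$ there is a $\psi'$ with support disjoint from both of theirs, and vice versa. Hence the two ends of the chain are independent of the choices, and have a common value $\kappa(\phi)$. The left end shows that $\kappa$ is invariant under right multiplication by $G_{L'}$, and the right end shows the same for $G_L$. Therefore $\kappa$ is constant.

Finally suppose that $\phi W$ is convex. Every component of $\phi\Sigma^\circ$ meets the dividing set, since it is closed or has ruled boundary. So we can isotope $\phi L$ equivariantly in the surface until all its components cross the dividing set, and then apply Lemma~\ref{flex}(c). We get $\phi'\in G$ such that $\phi'L$ is ruled and $\phi'W$ is convex isotopic to $\phi W$. Thus $[\phi W]=[\phi'W]=\kappa(\phi')$. \epf

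\noindent{\it Proof of Proposition~\ref{unique}:}
The tubing $W^\gamma$ makes sense smoothly for any $W\in\WW$ and any proper arc $\gamma\subset W\setminus Z$ disjoint from $c(\gamma)$.

Write two members of $\WW$ as $\{g_0\leq0\}$ and $\{g_1\leq0\}$, with odd defining functions that agree near $Z$. Away from $Z$ these are sections of a line bundle over a manifold, so we can join them by a generic path which is constant near $Z$. The zero set is then singular at finitely many times, each time at a mirror pair of Morse points. Hence any two members of $\WW$ are related by isotopies, smooth tubings, births of mirror pairs of spheres, and the inverse moves. Each move changes $\chi(Q)$ by an even number, so the parity condition holds throughout $\WW$.

We define a class $\langle W\rangle$ for all $W\in\WW$ and check that it is invariant under these moves.

Suppose first that $Q$ is connected. Then $W$ has a cut system. By Lemma~\ref{isotopy} we may put $\langle W\rangle=[W']$, where $W'$ is any convex half isotopic to $W$. In a convex half every tubing arc can be isotoped, equivariantly with its mirror image, to a Legendrian arc with ends on $\Gamma$. So Proposition~\ref{class} gives $\langle W^\gamma\rangle=\langle W\rangle$.

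In general, since $M$ is connected and $Z$ has no closed component, tubing along a suitable finite family $\gamma$ of arcs makes $Q$ connected. Put $\langle W\rangle=\langle W^\gamma\rangle$. For two such families in general position,
$$\langle W^\gamma\rangle=\langle W^{\gamma\cup\gamma'}\rangle=\langle W^{\gamma'}\rangle .$$
Thus $\langle W\rangle$ is well defined, and is invariant under isotopies and tubings. It is also invariant under births, because tubing a newborn sphere to the old surface gives back the old half up to isotopy.

Hence $\langle W\rangle$ is constant on $\WW$. For convex $W$ we can take $\gamma$ Legendrian, and then $\langle W\rangle=[W^\gamma]=[W]$. \epf

\noindent{\it Proof of Theorem~\ref{fine}:}
The conditions are necessary by Lemma~\ref{types} and Proposition~\ref{easy}. Conversely, after an equivariant isotopy the two books support the same real contact structure. By (F1) their halves $W_0,W_1$ are contact handlebodies. The empty graph is then a skeleton, so $[W_0]$ and $[W_1]$ are the pair equivalence classes of the two books. These are equal by Lemma~\ref{base} and Propositions~\ref{class} and~\ref{unique}. Lemma~\ref{diamond} gives the common stabilization.

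For the last assertion, take a real open book supporting the given structure \cite[Proposition 5]{os}. Change its type by Lemma~\ref{types}, and apply Proposition~\ref{easy}. \epf

\noindent{\it Proof of Theorem~\ref{main}:}
One direction is Proposition~\ref{easy}. For the other, perform $\sum_j\mathrm{dist}_\TT(\tau_j,\tau_j')$ single stabilizations on the first book to give it the type of the second. The contact structure is unchanged, so Theorem~\ref{fine} applies. By Lemma~\ref{types}, fewer single moves cannot equalize the types. The support map is well defined and onto by \cite[Propositions 3, 4, 5]{os}, and we have just shown that it is injective. \epf

Let us point out a consequence of Lemma~\ref{types}. Single stabilizations along arcs of $S_-$ alone bring any real open book to the type $(0^+,\dots,0^+)$, in which the whole real part lies in the page $S_+$. So the correspondence also holds if single stabilizations are allowed on only one of the two real pages. For example, the Hopf book of type $2$ reaches type $0^+$ by stabilizing along the two real arcs of $S_-$. The closing paragraph of \cite{os} states that this book cannot be so stabilized; that statement holds only if stabilizations along pointwise fixed arcs are excluded.

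\end{document}
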